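\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Polytopes with the same slices]{Combinatorially distinct polytopes with the same slices in every dimension}
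\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkemeyer, Brose, Brandenburg and Pr\"un showed that the set of combinatorial types of the hyperplane sections of a $3$-polytope does not determine its combinatorial type. In their hierarchy of affine slicing properties, this is the one relation left undecided in dimension $d\geq 4$. We decide it in all dimensions, in a stronger metric form. For every $d\geq 3$ we construct two combinatorially distinct simple $d$-polytopes whose sections are \emph{congruent}, the matching being a measure preserving involution of the space of affine subspaces. Hence the distribution of the shape of a random section does not determine a convex body. The involution is assembled from $d+1$ isometries, and this number is optimal. We also construct, for every $d\geq3$, arbitrarily many $d$-polytopes with different numbers of vertices and of facets whose sections are the same up to affine equivalence.
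\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Geometric tomography studies a convex body through its lower dimensional sections and projections \cite{Gar06}. If each section comes with the position of the subspace that produced it, very little needs to be recorded: knowing which hyperplanes miss the body is enough to recover it. The situation changes when positions are lost, as they are when one cuts a material containing many randomly placed copies of one particle. One is then left with a collection of shapes, or with a distribution of shapes, and one asks what it says about the body.

The classical instance is a question of Blaschke, who asked whether a planar convex body is determined up to congruence by the distribution of the lengths of its chords. Mallows and Clark \cite{MC70} answered it negatively with a pair of dodecagons. A chord is described by a single number, whereas a hyperplane section in dimension $d\geq3$ is itself a convex body, and carries much more information. For a polytope, the sections include all the facets.

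The combinatorial side of the problem was recently taken up by Birkemeyer, Brose, Brandenburg and Pr\"un \cite{BBBP26}. They call two $d$-polytopes \emph{setwise affine-slice-equivalent} if the sets of combinatorial types of their hyperplane sections agree, and they compare this relation with several others. For every $d\geq 3$, they prove that it follows from the equality of the oriented matroids of the vertices, and that it does not follow from combinatorial equivalence. The remaining direction is the reconstruction problem proper:
\begin{quote}
\emph{Are two setwise affine-slice-equivalent $d$-polytopes necessarily combinatorially equivalent?}
\end{quote}
They give a negative answer for $d=3$. This is the only entry of their affine hierarchy that is not established in all dimensions $d\geq 3$.

In this paper we show that the answer is negative for every $d\geq3$. It remains negative for simple polytopes, when sections are recorded up to congruence, and when they are counted with their multiplicities or weighted by the invariant measure. This also gives a negative answer to the analogue of Blaschke's question for the full shape of a section, in every dimension and every codimension at once.

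Two earlier ideas enter the construction. The first is to decorate a symmetric body with small marks in two different ways, as Mallows and Clark did with a regular octagon. Doing so turns the problem into one of reconstructing a set from its small subsets under a group action, in the spirit of \cite{ACKR89}. The second is a parity obstruction which can be moved from place to place but cannot be removed, as in the graphs of Cai, F\"urer and Immerman \cite{CFI92}. We arrange for the obstruction to have $d+1$ possible locations, no hyperplane meeting all of them.

\subsection*{Structure of the paper}

\subsubsection*{Section 2} We fix the terminology and recall how truncating a vertex changes a polytope. We then consider polytopes obtained from a symmetric one by small truncations, and give a criterion for two of their sections to be congruent (Lemma \ref{lem:transport}).

\subsubsection*{Section 3} This section contains the main result, Theorem \ref{thm:main}. Let $\sigma_0$ be the identity of $\R^d$ and let $\sigma_1,\dots,\sigma_d$ be the reflections in the coordinate hyperplanes. We construct simple $d$-polytopes $P$ and $Q$ which are not combinatorially equivalent, and such that for every proper affine subspace $E$,
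\begin{equation*}
Q\cap\sigma_{j}(E)=\sigma_{j}(P\cap E)
\end{equation*}
for an index $j=j(E)$ which is unchanged when $E$ is reflected. We deduce that $P$ and $Q$ have the same distribution of sections (Corollary \ref{cor:distribution}). We then show that $d$ isometries never suffice (Proposition \ref{prop:sharp}), and that smooth bodies behave in the same way (Proposition \ref{prop:smooth}).

\subsubsection*{Section 4} The two polytopes of Section 3 have the same $f$-vector. We prove in Theorem \ref{thm:fvector} that, once multiplicities are forgotten, the sections determine neither the number of vertices nor the number of facets, in any dimension $d\geq3$. We end with two questions that we do not answer.

\section{Truncated polytopes}

In this section we collect the elementary facts on which both constructions rest. We refer to \cite{Zie95} for polytopes. Throughout the paper, $d\geq3$.

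\subsection{Slices}

A \emph{flat} is a nonempty affine subspace of $\R^d$ other than $\R^d$. We write $\cA_k$ for the space of flats of dimension $k$ and $\mu_k$ for its isometry invariant measure, normalized in any way. A \emph{slice} of a convex body $P\subset\R^d$ is a set $P\cap E$, possibly empty, where $E$ is a flat. Two sets are \emph{congruent} if an isometry of $\R^d$ maps one onto the other.

A $d$-polytope is \emph{simple} if each vertex lies in exactly $d$ facets. The \emph{dual graph} of a polytope has the facets as nodes, two facets being adjacent when their intersection has dimension $d-2$. It depends only on the combinatorial type. We denote by $f_i(P)$ the number of $i$-dimensional faces of $P$, and by $\deg v$ the number of edges at a vertex $v$.

\subsection{Truncation of a vertex}

Let $B\subset\R^d$ be a $d$-polytope and let $v$ be one of its vertices. A \emph{corner} of $B$ at $v$ is a set
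\begin{equation*}
\Delta=\{x\in B\mid\lambda(x)>c\},
\end{equation*}
where $\lambda$ is a linear form with $\lambda(v)>c>\lambda(w)$ for all other vertices $w$. As $c$ tends to $\lambda(v)$, the corner shrinks to $v$. We say that the polytope $B\setminus\Delta$ is obtained by \emph{truncating} $v$.

\begin{lemma}\label{lem:trunc}
Let $\Delta$ be a corner of $B$ at $v$.
\begin{enumerate}[(i)]
\item The vertices of $B\setminus\Delta$ are the vertices of $B$ other than $v$, together with one new vertex in the relative interior of each edge at $v$.
\item The polytope $B\setminus\Delta$ has exactly one new facet, which contains the new vertices. Its dual graph is obtained from that of $B$ by adding one node, adjacent exactly to the facets of $B$ that contain $v$.
\item If $B$ is simple, so is $B\setminus\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonempty faces of $B\setminus\Delta$ are the sets $F\setminus\Delta$, of dimension $\dim F$, for the nonempty faces $F\neq\{v\}$ of $B$, and the sets $F\cap\{\lambda=c\}$, of dimension $\dim F-1$, for the faces $F\supsetneq\{v\}$. This gives (i). It also gives (ii), since $d\geq3$ and hence $\{v\}$ does not have dimension $d-2$. If $B$ is simple, a new vertex lies in the new facet and in the $d-1$ facets containing its edge, and in no others. This proves (iii).
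\end{proof}

\subsection{Systems of corners}

Let $V$ be a set of vertices of $B$, and let $\varepsilon>0$ be such that any two vertices of $B$ are at distance more than $2\varepsilon$. A \emph{system of corners of size $\varepsilon$} is a family $(\Delta_v)_{v\in V}$, where $\Delta_v$ is a corner at $v$ contained in the closed ball of radius $\varepsilon$ about $v$. For $S\subset V$ we set
\begin{equation*}
B_S=B\setminus\bigcup_{v\in S}\Delta_v .
\end{equation*}
The corners have disjoint closures, so $B_S$ is obtained by truncating the vertices of $S$ one after the other. By Lemma \ref{lem:trunc},
\begin{equation}\label{eq:count}
f_{d-1}(B_S)=f_{d-1}(B)+|S|,\qquad f_0(B_S)=f_0(B)+\sum_{v\in S}(\deg v-1).
\end{equation}
For a flat $E$ we set
\begin{equation*}
V(E)=\{v\in V\mid\dist(v,E)\leq\varepsilon\}.
\end{equation*}

\begin{lemma}\label{lem:coplanar}
Let $V\subset\R^d$ be finite. If $\varepsilon$ is small enough, then for every flat $E$ the set $V(E)$ is contained in a hyperplane.
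\end{lemma}

\begin{proof}
Take $2\varepsilon$ smaller than the width of every $d$-dimensional simplex with vertices in $V$. The set $V(E)$ lies in a slab of width $2\varepsilon$, so it does not contain $d+1$ affinely independent points.
\end{proof}

Let $G$ be a group of isometries preserving $B$ and $V$. A system of corners is \emph{equivariant} if $g\Delta_v=\Delta_{gv}$ for all $g\in G$ and $v\in V$. If $G$ acts freely on $V$, there are equivariant systems of arbitrarily small size: choose a small corner at one vertex of each orbit and take its images.

\begin{lemma}\label{lem:transport}
Consider an equivariant system of corners. Let $S,S'\subset V$, let $g\in G$ and let $E$ be a flat. If
\begin{equation*}
S\cap V(E)=(g^{-1}S')\cap V(E),
\end{equation*}
then $B_{S'}\cap gE=g(B_S\cap E)$.
\end{lemma}

\begin{proof}
If $v\notin V(E)$, then $\Delta_v\cap E=\emptyset$. Hence $B_S\cap E$ depends only on $S\cap V(E)$, and $B_S\cap E=B_{g^{-1}S'}\cap E$. Now apply $g$, and use that $gB_{g^{-1}S'}=B_{S'}$ by equivariance.
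\end{proof}

\section{Polytopes with congruent slices}

In this section $G=\{\pm1\}^d$ is the group of sign changes of the coordinates of $\R^d$. We set $\sigma_0=\id$, and for $1\leq j\leq d$ we let $\sigma_j\in G$ change the sign of the $j$-th coordinate only. For $g\in G$, we denote by $O_g$ the image under $g$ of the open positive orthant.

\subsection{Trimmed cubes}

We first describe a class of polytopes for which a simple combinatorial invariant is available.

\begin{definition}
A \emph{trimmed cube} is a polytope obtained from $[-1,1]^d$ by a finite sequence of truncations, each of which removes a corner whose closure lies in an open orthant. For a trimmed cube $P$, we let $n(P,g)$ be the number of truncations performed in $O_g$.
\end{definition}

A trimmed cube is simple, it contains the origin in its interior, and each of its vertices lies in an open orthant.

\begin{lemma}\label{lem:invariant}
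If two trimmed cubes $P$ and $Q$ are combinatorially equivalent, then
\begin{equation*}
\max_{g\in G}n(P,g)=\max_{g\in G}n(Q,g).
\end{equation*}
\end{lemma}

\begin{proof}
We recover $\max_g n(P,g)$ from the dual graph of $P$. Call a facet \emph{old} if it comes from a facet of the cube, and \emph{new} otherwise.

By Lemma \ref{lem:trunc} (ii), each old facet is adjacent to $2d-2\geq d+1$ old facets. On the other hand, if a set of facets contains a new facet, then the most recently created member of the set has at most $d$ neighbors in the set. Hence the old facets form the unique maximal set of nodes that induces a subgraph of minimum degree at least $d+1$. In particular, the dual graph determines which facets are new.

A facet created in $O_g$ is contained in $O_g$, so new facets from different orthants are not adjacent. The first truncation in $O_g$ removes the only vertex of the cube in $O_g$. From then on, every vertex in $O_g$ lies in a facet created in $O_g$. Thus each later facet created in $O_g$ is adjacent to an earlier one, and the $n(P,g)$ facets created in $O_g$ induce a connected subgraph. Therefore $\max_g n(P,g)$ is the largest size of a connected component of the subgraph induced by the new facets, and it is $0$ if there are none.
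\end{proof}

The next proposition provides $d+1$ orbits of vertices such that no hyperplane meets all of them.

\begin{proposition}\label{prop:base}
There exist a $G$-invariant trimmed cube $B$ and vertices $p_0,\dots,p_d\in O_{\id}$ of $B$ such that
\begin{equation}\label{eq:indep}
g_0p_0,\dots,g_dp_d\ \text{ are affinely independent for all } g_0,\dots,g_d\in G.
\end{equation}
\end{proposition}

\begin{proof}
We always truncate a whole $G$-orbit of vertices, using a small equivariant system of corners. This is possible since $G$ acts freely on the union of the open orthants, and it keeps us within the class of $G$-invariant trimmed cubes.

Let $0\leq j\leq d$. Assume that we have such a polytope with distinct vertices $p_0,\dots,p_{j-1},w\in O_{\id}$, and that $g_0p_0,\dots,g_{j-1}p_{j-1}$ are affinely independent for all $g_i\in G$. For $j=0$ we take the cube and $w=(1,\dots,1)$. Let $\mathcal{E}$ be the family of the affine spans of all these $j$-tuples, with $\mathcal{E}=\emptyset$ if $j=0$. It is a finite $G$-invariant family of flats, since $j-1\leq d-1$.

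Suppose that $w$ lies in some $E\in\mathcal{E}$. The edges at $w$ affinely span $\R^d$, so one of them meets $E$ only at $w$. Truncate the orbit of $w$, and let $w'$ be the new vertex on this edge. Then $w'\notin E$. If the corner is small enough, $w'$ also avoids every member of $\mathcal{E}$ that $w$ avoids. So $w'$ lies in fewer members of $\mathcal{E}$ than $w$ does. After finitely many such steps, we may assume that $w$ lies in no member of $\mathcal{E}$.

Now truncate the orbit of $w$ once more, by a corner so small that the $d$ new vertices near $w$ avoid all members of $\mathcal{E}$. Call one of them $p_j$, and let another one play the role of $w$ at the next step. The points $p_0,\dots,p_{j-1}$ are still vertices. Since $\mathcal{E}$ is $G$-invariant, no point $g_jp_j$ lies in a member of $\mathcal{E}$. This completes the induction.
\end{proof}

\subsection{The parity construction}

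Let $p_0,\dots,p_d\in O_{\id}$ be any points satisfying \eqref{eq:indep}. We set $V_j=Gp_j$ and $V=V_0\cup\dots\cup V_d$. The union is disjoint, and $V\cap O_g=\{gp_0,\dots,gp_d\}$.

For $1\leq j\leq d$, let $\chi_j\colon G\to\{\pm1\}$ be the $j$-th sign, and let $\chi_0=\chi_1\cdots\chi_d$. We define two subsets of $V$ by
\begin{align*}
S&=\{gp_0\mid\chi_0(g)=1\}\ \cup\ \{gp_j\mid 1\leq j\leq d,\ \chi_j(g)=1\},\\
S'&=\{gp_0\mid\chi_0(g)=-1\}\ \cup\ \{gp_j\mid 1\leq j\leq d,\ \chi_j(g)=1\}.
\end{align*}
They differ only on $V_0$. The next lemma says that a reflection moves this difference to any other orbit, and that the two sets can nevertheless be told apart.

\begin{lemma}\label{lem:parity}
The following holds.
\begin{enumerate}[(i)]
\item For $0\leq j\leq d$, the sets $S$ and $\sigma_jS'$ coincide outside $V_j$.
\item The set $S$ has $d+1$ points in $O_{\id}$, whereas $S'$ has at most $d$ points in each orthant.
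\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear for $j=0$. Let $j\geq1$. For every $i$ and every sign $\eta$, the reflection $\sigma_j$ maps $\{gp_i\mid\chi_i(g)=\eta\}$ onto $\{gp_i\mid\chi_i(g)=\chi_i(\sigma_j)\,\eta\}$. We conclude by noting that $\chi_0(\sigma_j)=-1$, and that $\chi_i(\sigma_j)=1$ for $i\notin\{0,j\}$.

\noindent (ii) The points $p_0,\dots,p_d$ belong to $S$. If $gp_1,\dots,gp_d$ all belong to $S'$, then $g=\id$, and $p_0\notin S'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq3$. There exist simple $d$-polytopes $P,Q\subset\R^d$ containing the origin in their interiors, and a partition of the set of all flats into $G$-invariant Borel sets $\cU_0,\dots,\cU_d$, such that
\begin{enumerate}[(i)]
\item $P$ and $Q$ are not combinatorially equivalent,
\item $Q\cap\sigma_jE=\sigma_j(P\cap E)$ for every $j$ and every $E\in\cU_j$.
\end{enumerate}
\end{theorem}

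\begin{proof}
Let $B$ and $p_0,\dots,p_d$ be given by Proposition \ref{prop:base}. Choose an equivariant system of corners on $V$, of size $\varepsilon$ so small that Lemma \ref{lem:coplanar} applies and that the closures of the corners lie in open orthants. Set
\begin{equation*}
P=B_S,\qquad Q=B_{S'}.
\end{equation*}
These are trimmed cubes, hence simple polytopes with the origin in their interiors.

\noindent (i) Since $B$ was built by truncating whole orbits, $m=n(B,g)$ does not depend on $g$. By Lemma \ref{lem:parity} (ii), we have $n(P,\id)=m+d+1$, and $n(Q,g)\leq m+d$ for all $g$. The claim follows from Lemma \ref{lem:invariant}.

\noindent (ii) Let $E$ be a flat. By Lemma \ref{lem:coplanar}, the set $V(E)$ lies in a hyperplane. By \eqref{eq:indep}, it is therefore disjoint from at least one of the orbits $V_j$. Let $j(E)$ be the least such index, and set $\cU_j=\{E\mid j(E)=j\}$. The functions $E\mapsto\dist(V_j,E)$ are $G$-invariant, and continuous on each $\cA_k$. Hence the sets $\cU_j$ are $G$-invariant and Borel.

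If $E\in\cU_j$, then $S\cap V(E)=(\sigma_jS')\cap V(E)$ by Lemma \ref{lem:parity} (i). As $\sigma_j=\sigma_j^{-1}$, Lemma \ref{lem:transport} gives $Q\cap\sigma_jE=\sigma_j(P\cap E)$.
\end{proof}

\subsection{Consequences}

We can now answer the question of the introduction, together with its metric and probabilistic versions.

\begin{corollary}\label{cor:distribution}
Let $d\geq3$, and let $P$ and $Q$ be the combinatorially distinct simple polytopes of Theorem \ref{thm:main}. Let $0\leq k\leq d-1$.
\begin{enumerate}[(i)]
\item There is a Borel involution $\Phi$ of $\cA_k$, preserving $\mu_k$, such that $Q\cap\Phi(E)$ is congruent to $P\cap E$ for every $E\in\cA_k$.
\item The polytopes $P$ and $Q$ are setwise affine-slice-equivalent.
\item For every nonnegative Borel function $F$ on compact convex sets that is invariant under congruence,
\begin{equation*}
\int_{\cA_k}F(P\cap E)\,d\mu_k(E)=\int_{\cA_k}F(Q\cap E)\,d\mu_k(E).
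\end{equation*}
\end{enumerate}
\end{corollary}

\begin{proof}
Set $\Phi(E)=\sigma_jE$ for $E\in\cU_j$. Since $\cU_j$ is $G$-invariant, $\sigma_j$ restricts to a measure preserving involution of $\cU_j\cap\cA_k$. This proves (i). Statement (ii) follows from (i) with $k=d-1$, and (iii) follows by the change of variables $\Phi$.
\end{proof}

In particular, $P$ and $Q$ have the same distribution of chord lengths, and the same distribution of volumes of $k$-dimensional slices for every $k\leq d-1$.

\begin{remark}
The involution $\Phi$ maps linear subspaces to linear subspaces. For a linear subspace $E$, the orthogonal projection of the polar polytope $P^\circ$ onto $E$ is the polar of $P\cap E$ within $E$. Hence $P^\circ$ and $Q^\circ$ are combinatorially distinct simplicial polytopes, and the projection of $P^\circ$ onto $E$ is congruent to the projection of $Q^\circ$ onto $\Phi(E)$.
\end{remark}

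Theorem \ref{thm:main} uses $d+1$ isometries. This cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $K,L\subset\R^d$ and let $g_1,\dots,g_d$ be isometries. Assume that for every hyperplane $H$ there is an $i$ such that $L\cap g_iH=g_i(K\cap H)$. Then $L=g_iK$ for some $i$.
\end{proposition}

\begin{proof}
Otherwise, choose for each $i$ a point $x_i$ belonging to exactly one of the sets $K$ and $g_i^{-1}L$. Let $H$ be a hyperplane containing $x_1,\dots,x_d$. Then $K\cap H\neq(g_i^{-1}L)\cap H$ for every $i$, contrary to the assumption.
\end{proof}

The same two sets of marks can be placed on a sphere.

\begin{proposition}\label{prop:smooth}
For every $d\geq3$, there are two non-congruent convex bodies in $\R^d$, with $C^\infty$ boundaries of positive curvature, which satisfy statement (ii) of Theorem \ref{thm:main} for some partition of the flats into $G$-invariant Borel sets. In particular, they satisfy statements (i) and (iii) of Corollary \ref{cor:distribution}.
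\end{proposition}

\begin{proof}
Set $a=1/\sqrt d$. Finitely many flats cannot cover a nonempty open subset of the unit sphere. So we can choose, one after the other, unit vectors $p_0,\dots,p_d$ within distance $a/4$ of $(a,\dots,a)$ that satisfy \eqref{eq:indep}. Define $V$, $S$ and $S'$ as above. Let $\varepsilon<a/4$ be so small that Lemma \ref{lem:coplanar} applies and that distinct points of $V$ are at distance more than $2\varepsilon$.

Let $\psi\colon[0,\infty)\to[0,1]$ be a smooth function which takes the value $1$ exactly at $0$ and vanishes on $[\varepsilon^2/4,\infty)$. For $T\subset V$, let $K_T$ be the star body with radial function
\begin{equation*}
u\longmapsto 1-\delta\sum_{v\in T}\psi\big(|u-v|^2\big),\qquad |u|=1.
\end{equation*}
For small $\delta\in(0,\varepsilon/2]$, all the bodies $K_T$ are $C^2$-close to the unit ball, so they are convex and positively curved. The body $K_T$ is the unit ball with one piece removed for each $v\in T$. These pieces lie within distance $\varepsilon$ of the points $v$ and are permuted by $G$. Hence the proofs of Lemma \ref{lem:transport} and of Theorem \ref{thm:main} (ii) apply to $K_S$ and $K_{S'}$ without change.

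Both bodies contain $(\pm1,0,\dots,0)$, so the unit ball is the smallest ball containing either of them. An isometry from $K_S$ onto $K_{S'}$ would therefore fix the origin. It would map $S$ onto $S'$, as these are the sets where the radial functions are minimal. Now two points of $V$ are at distance at most $a/2$ if they lie in the same orthant, and at least $3a/2$ otherwise. By Lemma \ref{lem:parity} (ii), the set $S$ contains $d+1$ points at mutual distances at most $a/2$, and $S'$ does not. So there is no such isometry.
\end{proof}

\section{Polytopes with different face numbers}

The polytopes of Theorem \ref{thm:main} are obtained from one simple polytope by equally many truncations, so they have the same $f$-vector. In this section we compare slices as sets, without multiplicities, and prove the following result.

\begin{theorem}\label{thm:fvector}
Let $d\geq3$ and $N\geq1$. There exist $d$-polytopes $P_0,\dots,P_N$ such that
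\begin{enumerate}[(i)]
\item $f_0(P_s)$ and $f_{d-1}(P_s)$ are strictly increasing in $s$,
\item for all $s$ and $s'$, every hyperplane slice of $P_s$ is affinely equivalent to a hyperplane slice of $P_{s'}$.
\end{enumerate}
If $d$ is even, ``affinely equivalent'' can be replaced by ``congruent''.
\end{theorem}

We truncate vertices along orbits of a large cyclic group, following patterns so rich that a bounded number of vertices cannot distinguish them.

\subsection{Universal patterns}

The group $\Z_n=\Z/n\Z$ acts on $\Z_n\times\{1,\dots,L\}$ by translation of the first coordinate. The \emph{layers} of a subset $S$ of this product are the sets $S_\ell=\{b\in\Z_n\mid(b,\ell)\in S\}$.

\begin{definition}
A set $S\subset\Z_n\times\{1,\dots,L\}$ is \emph{$t$-universal} if for all $T'\subset T\subset\Z_n\times\{1,\dots,L\}$ with $|T|\leq t$, there is an $a\in\Z_n$ such that $(S+a)\cap T=T'$.
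\end{definition}

A \emph{random subset of density $p$} of $\Z_n$ contains each element independently with probability $p$.

\begin{lemma}\label{lem:universal}
Fix positive integers $t,L,q$, and pairwise distinct pairs
\begin{equation*}
(\eta_\ell,i_\ell)\in\{\pm1\}\times\{1,\dots,q\},\qquad 1\leq\ell\leq L.
\end{equation*}
Let $U_1,\dots,U_q$ be independent random subsets of $\Z_n$ with densities in $[1/3,2/3]$, and let $S$ be the set with layers $S_\ell=\eta_\ell U_{i_\ell}$. Then $S$ is $t$-universal with probability tending to $1$ as $n\to\infty$ through odd values.
\end{lemma}

\begin{proof}
Regard the sets $U_i$ as determined by independent coins, indexed by $\{1,\dots,q\}\times\Z_n$. Fix $T'\subset T$ with $|T|\leq t$. For $(b,\ell)\in T$ and $a\in\Z_n$, whether $(b,\ell)\in S+a$ is decided by the coin
\begin{equation*}
c(a;b,\ell)=\big(i_\ell,\ \eta_\ell(b-a)\big).
\end{equation*}
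Suppose that $c(a;b,\ell)=c(a;b',\ell')$ for two distinct elements of $T$. Then $i_\ell=i_{\ell'}$ and $\ell\neq\ell'$, so $\eta_{\ell'}=-\eta_\ell$ and $2a=b+b'$. Since $n$ is odd, this determines $a$. Thus, for all but at most $t^2$ values of $a$, the $|T|$ coins involved are distinct, and the event $(S+a)\cap T=T'$ has probability at least $3^{-t}$.

For fixed $(b,\ell)$, the map $a\mapsto c(a;b,\ell)$ is injective. So each value of $a$ shares a coin with at most $t^2$ values, itself included. Choosing greedily among the values retained above, we find at least $n/t^2-1$ of them which use pairwise disjoint sets of coins. The probability that none of them gives $(S+a)\cap T=T'$ is at most $(1-3^{-t})^{n/t^2-1}$. There are at most $(2nL+1)^t$ pairs $(T,T')$, and the union bound concludes the proof.
\end{proof}

\subsection{Even dimensions}

Let $k=\lfloor d/2\rfloor$, let $n\geq3$ be odd and let $\zeta=e^{2\pi i/n}$. Let $C\subset\C^k=\R^{2k}$ be the product of $k$ copies of the regular polygon $\conv\{\zeta^b\mid b\in\Z_n\}$. It contains the origin in its interior, and it is preserved by the isometries
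\begin{equation*}
\rho(z_1,\dots,z_k)=(\zeta z_1,\zeta^2z_2,\dots,\zeta^kz_k),\qquad\kappa(z_1,\dots,z_k)=(\bar z_1,\dots,\bar z_k).
\end{equation*}
The points $v_b=\rho^b(1,\dots,1)$, for $b\in\Z_n$, are distinct vertices of $C$.

\begin{lemma}\label{lem:moment}
A hyperplane of $\R^{2k}$ contains at most $2k$ of the points $v_b$.
\end{lemma}

\begin{proof}
On the curve $\theta\mapsto(e^{i\theta},\dots,e^{ik\theta})$, a nonconstant affine function is a nonzero trigonometric polynomial of degree at most $k$. It has at most $2k$ zeros in $[0,2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fvector} for $d=2k$]
Take independent random subsets $S^0,\dots,S^N$ of $\Z_n$ with strictly increasing densities in $[1/3,2/3]$. By Lemma \ref{lem:universal} with $L=1$ and the law of large numbers, for large odd $n$ there is an outcome in which all of them are $d$-universal and $|S^0|<\dots<|S^N|$.

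Let $B=C$, and identify $V=\{v_b\mid b\in\Z_n\}$ with $\Z_n$. Choose a system of corners on $V$ which is equivariant under the group generated by $\rho$, and small enough for Lemma \ref{lem:coplanar}. Set $P_s=B_{S^s}$. All vertices of $V$ have the same degree, so (i) follows from \eqref{eq:count}.

Let $H$ be a hyperplane. By Lemmas \ref{lem:coplanar} and \ref{lem:moment}, we have $|V(H)|\leq d$. Since $S^{s'}$ is $d$-universal, there is an $a$ such that $(S^{s'}+a)\cap V(H)=S^s\cap V(H)$. By Lemma \ref{lem:transport},
\begin{equation*}
P_{s'}\cap\rho^{-a}H=\rho^{-a}(P_s\cap H).\qedhere
\end{equation*}
\end{proof}

\subsection{Odd dimensions}

When $d=2k+1$, each orbit of $\rho$ lies in a hyperplane, and the slice by that hyperplane displays the whole pattern on the orbit. We therefore use several affinely equivalent layers, and repeat some of the patterns.

\begin{proof}[Proof of Theorem \ref{thm:fvector} for $d=2k+1$]
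We proceed in three steps.

\smallskip
\noindent\emph{Step 1: the patterns.} Let $L=3N$. Take independent random subsets $X_1,\dots,X_N$ of $\Z_n$ of density $1/3$, and $Y_1,\dots,Y_N$ of density $2/3$. For $0\leq s\leq N$, let $S^s\subset\Z_n\times\{1,\dots,L\}$ be the set whose layers are
\begin{equation*}
X_1,\dots,X_N,\quad Y_1,\dots,Y_N,\quad -Y_1,\dots,-Y_s,\quad -X_{s+1},\dots,-X_N.
\end{equation*}
By Lemma \ref{lem:universal} and the law of large numbers, for large odd $n$ there is an outcome in which every $S^s$ is $2kL$-universal and $|X_i|<|Y_i|$ for all $i$. We fix such an outcome. Then $|S^0|<\dots<|S^N|$. Moreover, for all $s$ and $s'$,
\begin{equation}\label{eq:layers}
\text{every layer of $S^s$ is, up to sign, a layer of $S^{s'}$.}
\end{equation}

\smallskip
\noindent\emph{Step 2: the polytope.} We write points of $\R^d=\C^k\times\R$ as $(z,y)$, and we let $\rho$ and $\kappa$ act trivially on $y$. Let $r$ be the concave function on $[1,4^{L+1}]$ that interpolates linearly between the values $r(4^m)=2^m$. Set
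\begin{align*}
B&=\conv\bigcup_{m=0}^{L+1}\big(2^mC\times\{4^m\}\big)\\
&=\{(z,y)\mid1\leq y\leq4^{L+1},\ z\in r(y)C\}.
\end{align*}
Consider the linear map $\tau(z,y)=(2z,4y)$ and the pairwise disjoint open slabs
\begin{equation*}
W_\ell=\{(z,y)\mid 4^\ell/2<y<2\cdot4^\ell\},\qquad1\leq\ell\leq L.
\end{equation*}
Since $r(4y)=2r(y)$ for $1\leq y\leq 4^L$, the map $\tau^{\ell'-\ell}$ sends $B\cap W_\ell$ onto $B\cap W_{\ell'}$.

Let $\Lambda(z,y)=\frac1k\sum_{j=1}^k\operatorname{Re}z_j-\frac y2$. For $w\in C$ and $0\leq m\leq L+1$, putting $x=2^{m-\ell}$, we have
\begin{equation*}
\Lambda\big(\tau^{-\ell}(2^mw,4^m)\big)\leq x-\frac{x^2}{2}\leq\frac12,
\end{equation*}
with equality throughout exactly when $w=v_0$ and $m=\ell$. Hence $\Lambda\circ\tau^{-\ell}$ attains its maximum on $B$ only at $(2^\ell v_0,4^\ell)$. It follows that the points $v_{b,\ell}=(2^\ell v_b,4^\ell)$, for $b\in\Z_n$ and $1\leq\ell\leq L$, are vertices of $B$. We identify the set $V$ of these vertices with $\Z_n\times\{1,\dots,L\}$. They all have the same degree, because $\rho$ and $\tau$ identify their neighborhoods in $B$.

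We claim that, for $\varepsilon$ small enough,
\begin{equation}\label{eq:slab}
\begin{gathered}
\text{if a hyperplane $H$ is within distance $\varepsilon$ of $2k+1$ vertices}\\
\text{of the $\ell$-th layer of $V$, then $H\cap B\subset W_\ell$.}
\end{gathered}
\end{equation}
Otherwise, letting $\varepsilon\to0$ and passing to a subsequence, we would obtain a hyperplane that contains $2k+1$ vertices of one layer $\ell$ and a point of the compact set $B\setminus W_\ell$. By Lemma \ref{lem:moment}, these vertices affinely span the hyperplane $\{y=4^\ell\}$, which is contained in $W_\ell$. This is a contradiction.

Fix such an $\varepsilon<1$, with $2\varepsilon$ smaller than the distance between any two vertices of $B$. For small $\delta>0$, the sets
\begin{equation*}
\Delta_{b,\ell}=\rho^b\big\{x\in B\mid\Lambda(\tau^{-\ell}x)>\tfrac12-\delta\big\}
\end{equation*}
form a $\rho$-equivariant system of corners of size $\varepsilon$ on $V$, and $\Delta_{b,\ell}\subset W_\ell$. The map $\tau$ commutes with $\rho$ and $\kappa$, and we have $\Lambda\circ\kappa=\Lambda$ and $\kappa\rho=\rho^{-1}\kappa$. Therefore
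\begin{equation}\label{eq:sym}
\tau^{\ell'-\ell}\Delta_{b,\ell}=\Delta_{b,\ell'},\qquad\kappa\,\Delta_{b,\ell}=\Delta_{-b,\ell}.
\end{equation}
Set $P_s=B_{S^s}$. Statement (i) follows from \eqref{eq:count}.

\smallskip
\noindent\emph{Step 3: matching the slices.} Let $H$ be a hyperplane. Assume first that $V(H)$ has at most $2k$ points in each layer. Then $|V(H)|\leq2kL$. Since $S^{s'}$ is $2kL$-universal, Lemma \ref{lem:transport} shows, as in the even case, that $P_s\cap H$ is congruent to a hyperplane slice of $P_{s'}$.

Assume now that $V(H)$ has at least $2k+1$ points in some layer $\ell$. By \eqref{eq:layers}, there are an index $\ell'$ and a sign $\eta$ with $S^{s'}_{\ell'}=\eta S^s_\ell$. Let $g=\tau^{\ell'-\ell}$ if $\eta=1$, and $g=\kappa\,\tau^{\ell'-\ell}$ if $\eta=-1$. By \eqref{eq:sym},
\begin{equation}\label{eq:slabs}
g(P_s\cap W_\ell)=P_{s'}\cap W_{\ell'}.
\end{equation}
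If $H\cap B$ is empty, there is nothing to prove. Otherwise, $H\cap B$ is a nonempty compact subset of $W_\ell$ by \eqref{eq:slab}. Then $gH\cap B\cap W_{\ell'}=g(H\cap B)$ is nonempty, compact, and relatively open in the convex set $gH\cap B$. By connectedness, $gH\cap B\subset W_{\ell'}$. Intersecting both sides of \eqref{eq:slabs} with $gH$ now gives $g(P_s\cap H)=P_{s'}\cap gH$, which proves (ii).
\end{proof}

\subsection{Two questions}

Our constructions leave the following refinements open.

\begin{question}
For fixed $d\geq3$, can arbitrarily many pairwise combinatorially distinct $d$-polytopes have the same distribution of congruence classes of hyperplane slices? Theorem \ref{thm:main} provides two.
\end{question}

\begin{question}
Does Theorem \ref{thm:fvector} hold with congruent slices when $d$ is odd?
\end{question}

\begin{thebibliography}{ACKR89}

\bibitem[ACKR89]{ACKR89}
N.~Alon, Y.~Caro, I.~Krasikov and Y.~Roditty, \emph{Combinatorial reconstruction problems}, J. Combin. Theory Ser. B \textbf{47} (1989), 153--161.

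\bibitem[BBBP26]{BBBP26}
A.~Birkemeyer, A.~E. Brose, M.-C. Brandenburg and N.~Pr\"un, \emph{Combinatorial slicing problems of polytopes: How (not) to reconstruct a polytope from its slices}, preprint, arXiv:2609.16195 (2026).

\bibitem[CFI92]{CFI92}
J.-Y. Cai, M.~F\"urer and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem[Gar06]{Gar06}
R.~J. Gardner, \emph{Geometric tomography}, second edition, Encyclopedia of Mathematics and its Applications, vol.~58, Cambridge University Press, 2006.

\bibitem[MC70]{MC70}
C.~L. Mallows and J.~M.~C. Clark, \emph{Linear-intercept distributions do not characterize plane sets}, J. Appl. Probability \textbf{7} (1970), 240--244.

\bibitem[Zie95]{Zie95}
G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

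\end{document}
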